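\documentclass[a4paper,reqno]{amsart}
\usepackage[totalwidth=14cm,totalheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\AdS}{\mathbb{A}\mathrm{d}\mathbb{S}}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\fC}{f_{\mathcal C}}
\newcommand{\fD}{f_{\mathcal D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\title[$K$-surfaces in $\AdS^3$ by Perron's method]{Perron's method and $K$-surfaces in Anti-de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bonsante and Seppi on the foliation of domains of dependence in Anti-de Sitter (2+1)-space by convex surfaces of constant curvature $K<-1$, for weakly acausal boundary curves which may contain null segments.

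The surfaces are produced by Perron's method. The main difficulty, which is to locate their lightlike part, is settled by a local maximum principle with test function $|y|^m$. The only substantial result we quote is interior regularity for the Monge--Amp\`ere equation in the plane.

We also prove uniqueness for every such curve, and recover the characterization of quasisymmetric boundary data by boundedness of the principal curvatures.
\end{abstract}

\maketitle

\section{Introduction}

The work of Mess \cite{Mes} made spacelike surfaces in Anti-de Sitter space $\AdS^3$ a tool of Teichm\"uller theory. The boundary $\partial\AdS^3$ is a product of two circles, and suitable surfaces spanning the graph of a circle homeomorphism yield extensions of it to the hyperbolic plane. Pleated surfaces give earthquakes and maximal surfaces give minimal Lagrangian maps \cite{BSch}, while \emph{$K$-surfaces}, the surfaces of constant Gaussian curvature $K<-1$, give landslides. The asymptotic Plateau problem for $K$-surfaces was solved by Bonsante and Seppi \cite{BS18}. The aim of this paper is a direct proof of their result.

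\subsection*{$K$-surfaces with prescribed boundary}
A weakly acausal curve $\Gamma\subset\partial\AdS^3$ has a convex hull and a domain of dependence. Removing the former from the latter leaves a future component $\mathcal D_+(\Gamma)$ and a past component $\mathcal D_-(\Gamma)$. A past-directed (resp.\ future-directed) \emph{sawtooth} of $\Gamma$ is a pair of null segments, one from each ruling, with the same past (resp.\ future) endpoint. It spans a lightlike triangle. Two types of curves are degenerate: \emph{1-step curves}, which bound lightlike planes, and \emph{2-step curves}, which are null quadrilaterals. The following is \cite[Theorem 1.3]{BS18}.

\begin{theorem}\label{thm:main}
Let $\Gamma\subset\partial\AdS^3$ be a weakly acausal curve, neither 1-step nor 2-step. For each $K<-1$, the curve $\Gamma$ bounds a past-convex surface $S_K^+$ and a future-convex surface $S_K^-$ with these properties:
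\begin{itemize}
\item the lightlike part of $S_K^+$ (resp.\ $S_K^-$) consists of the triangles spanned by the past-directed (resp.\ future-directed) sawteeth of $\Gamma$;
\item the rest of $S^\pm_K$ is a smooth spacelike $K$-surface.
\end{itemize}
As $K$ ranges over $(-\infty,-1)$, the spacelike parts of the surfaces $S_K^\pm$ foliate $\mathcal D_\pm(\Gamma)$, and $S^\pm_{K_2}$ lies on the convex side of $S^\pm_{K_1}$ whenever $K_1<K_2$.
\end{theorem}

We also prove the following statement. It contains \cite[Theorem 1.4]{BS18}, where uniqueness is obtained for quasisymmetric data.

\begin{theorem}\label{thm:second}
For all $\Gamma$ and $K$ as above, the surfaces $S_K^\pm$ with the two listed properties are unique. Each of them is spacelike with bounded principal curvatures if and only if $\Gamma$ is the graph of a quasisymmetric homeomorphism.
\end{theorem}

For curves invariant under a closed surface group, Theorem \ref{thm:main} is due to Barbot, B\'eguin and Zeghib \cite{BBZ}. The proof in \cite{BS18} approximates $\Gamma$ by such curves, using earthquakes, and passes to the limit with a compactness theorem of Schlenker \cite{Sch}. Its hardest step is to show that the limit has no lightlike points outside the triangles. This needs a barrier, which is built from a representation formula for convex surfaces and the asymptotic analysis of a family of landslides.

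A second approach uses the fact that $K$-surfaces are equidistant from surfaces of constant mean curvature. The asymptotic Plateau problem for the latter was solved for quasicircles in \cite{BSch,Tam}, and in general by Trebeschi \cite{Tre}, who relies on existence results and a priori estimates of Bartnik and Ecker. It gives in particular a unique minimal Lagrangian extension of any circle homeomorphism, which corresponds to $K=-2$; see \cite[Appendix A]{DMSST}. To reach Theorem \ref{thm:main} in this way one must also show that the equidistant surfaces are nonsingular, and identify their frontier with the edges of the triangles. For the Dirichlet problem on bounded domains, see \cite{Bay}.

\subsection*{A local maximum principle in place of barriers}
We use neither surface groups, landslides nor mean curvature. We take a minimal element among the convex surfaces bounded by $\Gamma$ whose extrinsic curvature is at least $k=-1-K$ in the viscosity sense. In an affine chart it is the graph of a weak solution of an equation $\det D^2u=k\,G(y,u,Du)$, and $G$ vanishes on lightlike planes.

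The key observation is that $G$ vanishes there to \emph{second} order. Near a lightlike support plane $\{u=0\}$ we therefore have
\[
\det D^2u\le C\,(|u|+|Du|)^2 .
\]
Both sides are homogeneous of degree two in $u$. Testing against small multiples of $|y|^m$ then shows in a few lines that the contact set is the convex hull of its points at infinity (Proposition \ref{prop:light}). This is the required description of the lightlike part. Elsewhere the equation is nondegenerate, and the classical local regularity theory (Theorem \ref{thm:MA}) applies. Uniqueness and the foliation follow by sliding one surface against another.

Several ingredients are borrowed. Perron's method for viscosity solutions is due to Ishii \cite{Ish}, and Perron constructions for constant Gauss curvature in Euclidean space appear in \cite{GS,TW}. A direct Monge--Amp\`ere approach to $K$-surfaces in Minkowski space is carried out in \cite{BSS}. The proof of Proposition \ref{prop:light} is modelled on Hopf's proof of the strong maximum principle, and its conclusion on Caffarelli's localization theorem \cite{Caf1}. Isometries are used to obtain an interior contact point in \cite{Tre}, and the compactness argument which bounds the principal curvatures is that of \cite{BS18}.

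\subsection*{Organization of the paper}
Section \ref{sec:graphs} describes convex surfaces as graphs. Weak solutions are constructed in Section \ref{sec:perron}, and their structure is determined in Section \ref{sec:structure}. Section \ref{sec:foliation} proves uniqueness and completes the proof of Theorem \ref{thm:main}. Section \ref{sec:bounded} completes the proof of Theorem \ref{thm:second}.

\section{Anti-de Sitter space and convex graphs}\label{sec:graphs}

In this section we fix coordinates and record two elementary lemmas. The background in the first two subsections is standard; see \cite{BS20}.

\subsection{Graphs and planes}
Let $\langle X,X\rangle=X_1^2+X_2^2-X_3^2-X_4^2$ on $\R^4$. Then $\AdS^3$ is the space of negative lines and $\partial\AdS^3$ is the space of isotropic lines. Let $\D\subset\R^2$ be the open unit disc. Sending $(x,t)$ to the line through $(x,\cos t,\sin t)$ makes $\cD\times\R$ the universal cover of $\AdS^3\cup\partial\AdS^3$, and we always work in this cover. The metric is
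\[
\frac{g_{\mathbb S^2}-dt^2}{1-|x|^2},
\]
where $\cD$ is identified with the unit hemisphere by vertical projection. We write $d$ for the spherical distance on $\cD$, and \emph{Lipschitz} always means 1-Lipschitz for $d$.

Properly embedded achronal surfaces, together with their boundary at infinity, are the graphs of Lipschitz functions $f:\cD\to\R$. They include all properly embedded spacelike surfaces. The \emph{past} of such a graph is $\{t\le f(x)\}$. By an \emph{isometry} we mean a lift of an element of the identity component of $\mathrm{Isom}(\AdS^3)$. Isometries preserve the class of Lipschitz graphs and their order. They include the translations in $t$, and they can move any point with a spacelike tangent plane to $(0,0)$ with tangent plane $\{t=0\}$.

The totally geodesic planes which are not timelike are the graphs of the functions
\[
p_{a,s}(x)=s+\arccos(a\cdot x),\qquad a\in\cD,\ s\in\R ,
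\]
which we also call \emph{planes}. They are Lipschitz, since $\arccos(a\cdot x)$ is the distance from $x\in\mathbb S^2\subset\mathbb S^3$ to a fixed point of $\mathbb S^3$. The plane $p_{a,s}$ is spacelike if $|a|<1$. If $|a|=1$ it is lightlike, and $p_{a,s}=s+d(a,\cdot)$. Each slab $\{|t-t_0|<\pi/2\}$ embeds in an \emph{affine chart} of $\RP^3$, where geodesics and planes are affine.

We choose the sign of the shape operator $B$ of a spacelike graph $t=\psi(x)$ so that $B=-D^2\psi$ at $x=0$ when $D\psi(0)=0$. Thus if $\psi_1\le\psi_2$ agree at a point, then $B_1\ge B_2$ there. The Gauss equation reads $K=-1-\det B$. From now on we put $k=-1-K>0$ and treat only $S_K^+$. The reflection $t\mapsto-t$ gives the results for $S_K^-$.

\subsection{Curves at infinity}
A \emph{weakly acausal curve} $\Gamma$ is the graph of a Lipschitz function $\ph:\partial\D\to\R$. It is a 1-step curve when $\ph(-\xi)=\ph(\xi)+\pi$ for some $\xi$. In that case the lightlike plane $\ph(\xi)+d(\xi,\cdot)$ is the only Lipschitz extension of $\ph$. Otherwise we call $\Gamma$ \emph{admissible}. Every Lipschitz extension of $\ph$ then has oscillation less than $\pi$, so its graph lies in one affine chart.

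Let $\Gamma$ be admissible. The future boundaries of its convex hull and of its domain of dependence are the graphs of
\[
\fC=\inf\{p: p\text{ a plane},\ p\ge\ph\text{ on }\partial\D\},\qquad
\fD=\min_{\xi\in\partial\D}\big(\ph(\xi)+d(\xi,\cdot)\big).
\]
Both functions extend $\ph$, we have $\fC\le\fD$, and $\mathcal D_+(\Gamma)=\{\fC(x)<t<\fD(x)\}$.

Let $P_\xi$ be the graph of $\ph(\xi)+d(\xi,\cdot)$. In an affine chart containing $\Gamma$ it is an angular sector whose sides lie in $\partial\AdS^3$. As $\ph$ is Lipschitz, $\Gamma\cap P_\xi$ consists of two segments, possibly trivial, issuing from the vertex $(\xi,\ph(\xi))$ along these sides. Put
\[
T_\xi=\text{convex hull of }\Gamma\cap P_\xi .
\]
The set $T_\xi$ meets $\AdS^3$ exactly when both segments are nontrivial. They then form a maximal past-directed sawtooth, and $T_\xi$ is its triangle. We let $\Omega\subseteq\D$ be the complement of the projections of these triangles. Since $T_\xi$ lies in the convex hull of $\Gamma$ and in $P_\xi$, it lies in the graphs of both $\fC$ and $\fD$. In particular
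\begin{equation}\label{eq:triangles}
\fC=\fD\quad\text{outside }\Omega .
\end{equation}

\begin{remark}\label{rem:nonempty}
The hypothesis that $\Gamma$ is not a 2-step curve serves only to make $\Omega$ nonempty. Indeed, suppose that two triangles $T_\xi\neq T_\eta$ share a point of $\AdS^3$. Since $T_\xi$ is in the past of $P_\eta$, this point is on the spacelike edge of $T_\xi$, and that edge lies in $P_\eta$. By symmetry both triangles have spacelike edge $P_\xi\cap P_\eta$, so their sawteeth close up to a 2-step curve. For any other admissible curve, the triangles project to countably many disjoint closed proper subsets of $\D$. These cannot cover $\D$, because a segment has no nontrivial countable partition into closed sets (Sierpi\'nski).
\end{remark}

\subsection{Convex graphs}
\begin{defi}
A function $f:\cD\to\R$, or its graph, is \emph{past-convex} if $f$ is the infimum of a family of planes.
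\end{defi}

Such an $f$ is Lipschitz, and by compactness each point of its graph lies on a plane $p_{a,s}\ge f$. For this plane the triangle inequality gives $|f(x)-s|\le\arccos(a\cdot x)$ for all $x$. This says that the graph lies in the half-space $\langle\,\cdot\,,(a,\cos s,\sin s)\rangle\le0$, so it is convex in the usual sense.

Past-convexity is preserved by isometries and by minima. It is also preserved by uniform limits, since $f=\inf_n(f_n+\|f_n-f\|_\infty)$ if $f_n\to f$. The superlevel sets of a past-convex function are convex in $\R^2$, because those of planes are. Finally, a past-convex function with admissible boundary satisfies $\fC\le f\le\fD$, so its graph contains all the triangles $T_\xi$.

We call affine coordinates $(y,z)\in\R^2\times\R$ \emph{adapted} at a point $X\in\AdS^3$ if $\partial_z$ is timelike and past-directed at $X$.

\begin{lemma}\label{lem:local}
Let $S$ be the graph of a past-convex function $f$ with admissible boundary, and let $X=(x,f(x))$ with $x\in\D$. In coordinates adapted at $X$, the past of $S$ is locally the epigraph $\{z\ge u(y)\}$ of a convex function $u$. A support plane $\Pi$ of $u$ at $X$ is spacelike in each of the following cases:
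\begin{enumerate}
\item[(i)] $X$ is isolated in $\Pi\cap S$;
\item[(ii)] $f(x)<\fD(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over a compact subset of $\D$, the different lifts $t=s\pm\arccos(a\cdot x)+2\pi n$ of a plane are a definite distance apart, independently of $(a,s)$. So a small ball $V$ about $X$ meets the past of every plane in a convex set, and hence meets the past of $S$ in a convex set. Since $f$ is Lipschitz, this set contains the past-directed causal rays from $X$, up to $\partial V$. It is therefore an epigraph near $X$, and $\Pi$ is not timelike.

If $\Pi$ is lightlike it contains one of these rays, so $\Pi\cap S$ contains a null segment ending at $X$. This excludes (i). A plane $p\ge f$ through the midpoint of the segment contains the segment. Hence it passes through $X$ and is lightlike, say $p=s+d(\xi,\cdot)$. As $s\ge\ph(\xi)$, we get $\fD(x)\le p(x)=f(x)$. This excludes (ii).
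\end{proof}

Extend adapted coordinates to linear coordinates on $\R^4$ in which the chart is the hyperplane of points $X=(y,z,1)$. The plane through $X$ with slope $q\in\R^2$ is the kernel of the covector $\ell=(q,-1,z-y\cdot q)$. It is spacelike if $\langle\ell,\ell\rangle<0$ and lightlike if $\langle\ell,\ell\rangle=0$, where we use the dual form. The next formula is also found in \cite[Section 8]{BS18}.

\begin{lemma}\label{lem:formula}
There is a constant $c>0$, depending on the coordinates, such that every smooth spacelike graph $z=u(y)$ satisfies
\begin{equation}\label{eq:MA}
\det D^2u=G(y,u,Du)\det B,\qquad\text{where}\quad G(y,z,q)=c\,\frac{\langle\ell,\ell\rangle^2}{\langle X,X\rangle^2}.
\end{equation}
Where the coordinates are adapted, $B>0$ if and only if $D^2u>0$.
\end{lemma}

\begin{proof}
Write $|v|^2=|\langle v,v\rangle|$ and $X=(y,u(y),1)$. In the unit quadric the surface is $X/|X|$, with unit conormal $\ell/|\ell|$. Its second fundamental form is thus $\pm D^2u/(|X||\ell|)$, with the plus sign in adapted coordinates. Up to sign, the determinant of the first fundamental form is $|X|^{-6}$ times the Gram determinant of $X,\partial_1X,\partial_2X$. It equals $c|\ell|^2/|X|^6$, because $\ell=\pm\det(X,\partial_1X,\partial_2X,\cdot\,)$. The ratio of the two determinants is $\det B$.
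\end{proof}

\section{Existence of weak solutions}\label{sec:perron}

The goal of this section is to solve $\det B=k$ in the viscosity sense. A \emph{test surface} is a smooth spacelike graph $t=\psi(x)$ over an open subset of $\D$. It \emph{touches $f$ from the future} at $x$ if $\psi\ge f$ near $x$ and $\psi(x)=f(x)$. Touching from the past is defined by the opposite inequality.

\begin{defi}
A past-convex function $f$ is
\begin{itemize}
\item a \emph{supersolution} if every test surface touching it from the past has $\det B\ge k$ at the contact point;
\item a \emph{subsolution} if every test surface with $B>0$ touching it from the future has $\det B\le k$ at the contact point;
\item a \emph{weak solution} if it is both.
\end{itemize}
\end{defi}

These notions are invariant under isometries.

\begin{lemma}\label{lem:stable}
If $f_n\to f$ uniformly, $k_n\to k$, and $f_n$ is a supersolution (resp.\ subsolution) for $k_n$, then $f$ is one for $k$.
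\end{lemma}

\begin{proof}
Let $\psi$ touch $f$ at $x_0$. Adding $\pm|x-x_0|^4$ makes the contact isolated without changing $B$ at $x_0$. Then, for large $n$, a translate $\psi+c_n$ touches $f_n$ from the same side at a point $x_n$, with $x_n\to x_0$. Translations do not change $B$, so the inequality passes to the limit.
\end{proof}

\begin{prop}\label{prop:perron}
For every admissible curve $\Gamma$ and every $k>0$ there is a weak solution with boundary $\Gamma$.
\end{prop}

\begin{proof}
\emph{Step 1: There is a minimal supersolution.} Let $\mathcal F$ be the set of supersolutions with boundary $\Gamma$. It contains $\fD$: a surface touching $\fD$ from the past is tangent to some $P_\xi$, so it is not spacelike. By the Arzel\`a--Ascoli theorem and Lemma \ref{lem:stable}, $\mathcal F$ is compact. Let $f\in\mathcal F$ minimize $\int_\D f\,dx$. Then no other element of $\mathcal F$ is $\le f$, and this property is invariant under isometries.

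\emph{Step 2: It is a subsolution.} Suppose that $\psi$ touches $f$ from the future, with $B>0$ and $\det B>k$. After an isometry, the contact point is $(0,0)$ and the tangent plane is $\{t=0\}$. Let $U_r=\{|x|\le r\}$, and let $p_w$ be the plane tangent to $\psi$ over $w$. After adding $|x|^4$ to $\psi$, we can choose $r$ so small that, on $U_r$,
\[
B>0,\qquad \det B>k,\qquad \psi>f\ \text{ except at }0,\qquad p_w\ge\psi\ \text{ for all }w\in U_r .
\]
As $p_0=0$, we have $f\le-\delta$ on $\partial U_r$ for some $\delta>0$. Since $f(0)=0$ and the superlevel sets of $f$ are convex, $f\le-\delta$ everywhere outside $U_r$.

Choose $0<\rho<r$ such that $p_w\ge-\delta/2$ on $\cD$ for all $w\in U_\rho$, and put $g=\inf_{w\in U_\rho}p_w$. Then $g$ is past-convex, $g=\psi$ on $U_\rho$, and $g>f$ on $\cD\setminus\{0\}$. For small $\eps>0$ the past-convex function $\tilde f=\min(f,g-\eps)$ therefore differs from $f$ only in the interior of $U_\rho$. A test surface touching $\tilde f$ from the past touches $f$ or $\psi-\eps$ from the past, and so has $\det B\ge k$. Thus $\tilde f\in\mathcal F$. But $\tilde f\le f$ and $\tilde f(0)<f(0)$, contradicting Step 1.
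\end{proof}

\section{The lightlike part and the spacelike part}\label{sec:structure}

We now show that weak solutions have the two properties listed in Theorem \ref{thm:main}.

\subsection{Lightlike support planes}

\begin{prop}\label{prop:light}
Let $S$ be the graph of a subsolution with admissible boundary $\Gamma$. Then $S\cap P_\xi=T_\xi$ for every $\xi\in\partial\D$.
\end{prop}

\begin{proof}
Work in an affine chart containing $S$. The compact planar set $F=S\cap P_\xi$ contains the compact convex set $T_\xi$. Suppose that $F\ne T_\xi$.

\emph{Step 1: Choice of coordinates.} In the affine plane containing $F$, take a Euclidean disc which contains $T_\xi$ but not $F$, and let $y_0\in F$ be farthest from its centre. Then $y_0\notin T_\xi$, so $y_0\in\AdS^3$. Moving the centre directly away from $y_0$ makes $y_0$ the only farthest point. We thus have affine coordinates $y$ on the plane with
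\[
|y_0|=1,\qquad |y|<1\ \text{ on }F\setminus\{y_0\}.
\]
Complete them to coordinates $(y,z)$ adapted at $y_0$ in which the plane is $\{z=0\}$. Over a small closed disc $U$ centred at $y_0$, the surface $S$ is the graph of a convex function $u\ge0$ with zero set $F\cap U$. Since $\{z=0\}$ is lightlike, the polynomial $\langle\ell,\ell\rangle$ vanishes when $z=0$ and $q=0$. Hence there is a constant $C$ such that
\begin{equation}\label{eq:quadratic}
G(y,z,q)\le C\,(|z|+|q|)^2\qquad\text{near }(y_0,0,0).
\end{equation}

\emph{Step 2: The test function.} Fix $m>1$ and let $v(y)=|y|^m$. At $y_0$ we have $D^2v>0$, $|Dv|=m$ and $\det D^2v=m^2(m-1)$. For $\eps>0$ let $y_\eps$ minimize $u-\eps v$ on $U$. Then
\[
0\le u(y_\eps)\le\eps\,(v(y_\eps)-1).
\]
Any limit point of $y_\eps$ as $\eps\to0$ therefore lies in $F$ and has $v\ge1$. It follows that $y_\eps\to y_0$ and $u(y_\eps)=o(\eps)$.

For small $\eps$, the graph of $\eps v$ plus a constant touches $S$ from the future over $y_\eps$. It is strictly convex, so it is spacelike there by Lemma \ref{lem:local}(i). The subsolution property, \eqref{eq:MA} and \eqref{eq:quadratic} give
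\[
\eps^2\det D^2v(y_\eps)\le kC\,\big(u(y_\eps)+\eps|Dv(y_\eps)|\big)^2 .
\]
Dividing by $\eps^2$ and letting $\eps\to0$, we obtain $m-1\le kC$. This is false for large $m$.
\end{proof}

\subsection{Smoothness away from the triangles}
A convex function $u$ satisfies $\det D^2u\ge g$ in the viscosity sense if every smooth function touching $u$ from above satisfies this inequality at the contact point. The inequality $\det D^2u\le g$ is defined in the same way, using smooth functions with positive definite Hessian which touch $u$ from below. We quote the following local result. It combines Alexandrov's strict convexity theorem in dimension two with Caffarelli's interior estimates \cite{Caf1,Caf2,Caf3}; see \cite[Chapters 2 and 4]{Fig} for a textbook account.

\begin{theorem}\label{thm:MA}
Let $u$ be a bounded convex function on an open disc $U\subset\R^2$, with $0<\lambda\le\det D^2u\le\Lambda$ in the viscosity sense. Let $U'\Subset U$ be a smaller disc. Then $u\in C^{1,\alpha}(U')$, where $\alpha\in(0,1)$ and a bound for the norm depend only on $U$, $U'$, $\lambda$, $\Lambda$ and $\sup|u|$. If moreover $\det D^2u=g$ in the viscosity sense, with $\lambda\le g\le\Lambda$ and $g\in C^{0,\beta}(U)$ for some $\beta\in(0,1)$, then $u\in C^{2,\beta}(U')$, with a bound depending in addition on $\beta$ and $\|g\|_{C^{0,\beta}}$.
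\end{theorem}

\begin{remark}
Theorem \ref{thm:MA} is often stated for solutions in Alexandrov's sense, and the viscosity hypotheses imply these. For the equation, see \cite[Proposition 1.7.1]{Gut}. For the inequalities, testing at the points where $u$ or its Legendre transform $u^*$ is twice differentiable gives $\det D^2u\ge\lambda$ a.e.\ on $U$ and $\det D^2u^*\ge1/\Lambda$ a.e.\ on $\partial u(U)$. Hence $\lambda|E|\le|\partial u(E)|\le\Lambda|E|$ for Borel sets $E\subseteq U$.
\end{remark}

\begin{defi}
A Lipschitz function with admissible boundary is a \emph{classical solution} if its graph contains the triangles $T_\xi$, and is smooth and spacelike with $B>0$ and $\det B=k$ near each of its other points in $\AdS^3$.
\end{defi}

A past-convex graph is a classical solution exactly when it has the two properties listed in Theorem \ref{thm:main}.

\begin{prop}\label{prop:smooth}
A weak solution $f$ with admissible boundary is a classical solution.
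\end{prop}

\begin{proof}
If $x\in\D$ and $f(x)=\fD(x)$, then $(x,f(x))$ lies in some $P_\xi$, hence in $T_\xi$ by Proposition \ref{prop:light}. Together with \eqref{eq:triangles}, this shows that $\Omega$ is the open set $\{f<\fD\}$.

Near a point over $\Omega$, write the graph of $f$ as $z=u(y)$ in adapted coordinates. By Lemma \ref{lem:local}(ii), all support planes of $u$ are spacelike. The triples $(y,u(y),q)$, with $y$ in a small closed disc and $q\in\partial u(y)$, thus form a compact set on which $0<\lambda\le kG\le\Lambda$ for some constants $\lambda,\Lambda$. This set contains the 1-jet, at the contact point, of any smooth function touching $u$ over the disc.

By \eqref{eq:MA}, $\lambda\le\det D^2u\le\Lambda$ in the viscosity sense, so $u$ is locally $C^{1,\alpha}$ by Theorem \ref{thm:MA}. Then $g=kG(y,u,Du)$ is locally H\"older and $\det D^2u=g$ in the viscosity sense, so $u$ is locally $C^{2,\alpha}$. The equation now holds pointwise and is elliptic, and Schauder theory \cite[Lemma 17.16]{GT} shows that $u$ is smooth.
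\end{proof}

\section{Uniqueness and foliations}\label{sec:foliation}

In this section we prove a comparison principle by translating in $t$, and deduce the foliation from it.

\begin{prop}\label{prop:comparison}
Let $f$ and $g$ be classical solutions for $k$ and $k'$ respectively, with $k\le k'$. If $f\le g$ on $\partial\D$, then $f\le g$ on $\cD$.
\end{prop}

\begin{proof}
Suppose that $\mu=\max(f-g)>0$. Then $Z=\{f=g+\mu\}$ is a nonempty compact subset of $\D$. We obtain a contradiction by showing that it is open. Let $x\in Z$.

If $(x,g(x))$ were in a triangle of $g$, we would have $g(x)=g(\xi)+d(\xi,x)\ge f(\xi)+d(\xi,x)\ge f(x)$ for some $\xi\in\partial\D$, which is false. So near $x$ the graph of $g+\mu$ is smooth and strictly convex, and it touches $f$ from the future. Consequently $(x,f(x))$ is not interior to a geodesic segment contained in the graph of $f$. As the triangles have their vertices at infinity, this point is in no triangle of $f$.

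Hence both graphs are smooth near $x$. Their shape operators satisfy $B_f\ge B_g>0$ at $x$, which forces $k=k'$. In adapted coordinates, $f$ and $g+\mu$ become smooth solutions $u_1\ge u_2$ of the same equation $\det D^2u=kG(y,u,Du)$. The difference $w=u_1-u_2\ge0$ vanishes at one point and solves a linear equation $a^{ij}w_{ij}+b^iw_i+b^0w=0$ with continuous coefficients. Here $(a^{ij})>0$ is the cofactor matrix of $\frac12D^2(u_1+u_2)$. By the strong maximum principle, $w$ vanishes near that point.
\end{proof}

Fix an admissible curve $\Gamma$. By Propositions \ref{prop:perron}, \ref{prop:smooth} and \ref{prop:comparison}, for each $k>0$ there is exactly one classical solution $f_k$ with boundary $\Gamma$, and it is also the only weak solution. We let $S_K^+$ be its graph. This proves the existence statement of Theorem \ref{thm:main} and the uniqueness statement of Theorem \ref{thm:second}. Since $k=-1-K$ and the convex side of $S_K^+$ is its past, the next proposition completes the proof of Theorem \ref{thm:main}.

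\begin{prop}\label{prop:foliation}
The map $(x,k)\mapsto(x,f_k(x))$ is a homeomorphism from $\Omega\times(0,\infty)$ onto $\mathcal D_+(\Gamma)$, and $f_k(x)$ is strictly increasing in $k$ for $x\in\Omega$.
\end{prop}

\begin{proof}
\emph{Step 1: Monotonicity and continuity.} If $k<k'$, then $f_k\le f_{k'}$ by Proposition \ref{prop:comparison}. The inequality is strict on $\Omega$, since a contact point there would give $k\ge k'$. If $k_n\to k$, every subsequential uniform limit of $f_{k_n}$ is a weak solution by Lemma \ref{lem:stable}, so it equals $f_k$. Thus $k\mapsto f_k$ is continuous. Let $f_0\ge\fC$ and $f_\infty\le\fD$ be the monotone, hence uniform, limits as $k\to0$ and $k\to\infty$. By uniqueness, all these graphs depend equivariantly on $\Gamma$.

\emph{Step 2: The limit $f_0$ is $\fC$.} The surface at distance $r\in(0,\pi/2)$ to the future of $\{t=0\}$ is the graph of
\[
h_r(x)=\arcsin\big(\sin r\,\sqrt{1-|x|^2}\big).
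\]
It has $B=(\tan r)\,\mathrm{Id}$, so $h_r$ is the classical solution for $k=\tan^2r$ with zero boundary values. Note that $h_r\le h_r(0)=r$.

Given a spacelike plane with $\Gamma$ in its past, move it to $\{t=0\}$. Proposition \ref{prop:comparison} gives $f_{\tan^2r}\le h_r\le r$, so the graph of $f_0$ is in the past of this plane. Lightlike planes are uniform limits of spacelike ones, and therefore $f_0\le\fC$.

\emph{Step 3: The limit $f_\infty$ is $\fD$.} Given a point of $\D\times\R$ strictly below the graph of $\fD$, move it to $(0,\pi/2)$. Then $\min\ph+\pi/2=\fD(0)>\pi/2$, so $\ph>0$. Proposition \ref{prop:comparison} gives $f_{\tan^2r}(0)\ge r$. Letting $r\to\pi/2$, we see that the point is in the past of the graph of $f_\infty$. Hence $f_\infty\ge\fD$.

For $x\in\Omega$, the function $k\mapsto f_k(x)$ thus maps $(0,\infty)$ bijectively onto $(\fC(x),\fD(x))$. By \eqref{eq:triangles}, the map in the statement is a continuous bijection between open subsets of $\R^3$, hence a homeomorphism.
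\end{proof}

\section{Quasisymmetry and boundedness of principal curvatures}\label{sec:bounded}

It remains to prove the second assertion of Theorem \ref{thm:second}. The two null rulings identify $\partial\AdS^3$ with $\RP^1\times\RP^1$, and isometries act as pairs of M\"obius transformations. Weakly acausal curves become weakly monotone curves of degree one in each factor. Those without null segments are the graphs of orientation-preserving homeomorphisms, and a 1-step curve is the union of a horizontal and a vertical circle.

A quadruple in $\RP^1$ is \emph{symmetric} if it is M\"obius equivalent to $(-1,0,1,\infty)$, so that its cross-ratio is $-1$. An orientation-preserving homeomorphism is \emph{quasisymmetric} if the images of symmetric quadruples have cross-ratios in a compact subset of $(-\infty,0)$.

By a \emph{limit of $\Gamma$} we mean a uniform limit of isometric images of $\Gamma$. Up to deck transformations, every sequence of Lipschitz graphs has a convergent subsequence. The following criterion is known (compare \cite{BSch,LT}); we include its proof.

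\begin{lemma}\label{lem:qs}
For an admissible curve $\Gamma$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\Gamma$ is not the graph of a quasisymmetric homeomorphism;
\item[(b)] some admissible limit of $\Gamma$ contains a null segment;
\item[(c)] some limit of $\Gamma$ is a 2-step curve.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). We may assume that $\Gamma$ is the graph of a homeomorphism. Composing it with M\"obius transformations on both sides, we get maps $\phi_n$ which fix $-1,1,\infty$ and satisfy $\phi_n(0)\to1$ or $\phi_n(0)\to-1$. A limit of their graphs is not the graph of a homeomorphism. It contains three points of the diagonal, so it is not a 1-step curve.

(b)$\Rightarrow$(c). Let the limit contain a maximal null segment, say a horizontal one $I\times\{b\}$, where $I$ is a proper arc. Apply to the second factor the powers of a hyperbolic transformation with repelling point $b$ and attracting point $b'$. Any limit contains $I\times\{b\}$ and $(\RP^1\setminus I)\times\{b'\}$, so it is a 2-step curve.

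(c)$\Rightarrow$(a). Suppose that graphs of homeomorphisms $\phi_n$ converge to the 2-step curve just described. Choose a symmetric quadruple with two points interior to $I$ and two outside $I$. Its images tend to $(b,b,b',b')$, so their cross-ratios degenerate.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:second}]
Condition (c) is invariant under $t\mapsto-t$, so it again suffices to consider $S=S_K^+$.

\emph{Step 1: Quasisymmetry implies bounded curvatures.} Let $\Gamma$ be the graph of a quasisymmetric homeomorphism. It has no sawteeth, so $S$ is spacelike. Suppose that $B$ tends to infinity along points $X_n\in S$. Move $X_n$ to $(0,0)$ and its tangent plane to $\{t=0\}$. This gives weak solutions $g_n$ with $g_n\le g_n(0)=0$. A subsequence converges to a weak solution $g$ with $g\le g(0)=0$.

The boundary of $g$ is admissible, since a lightlike plane has no interior maximum. By Lemma \ref{lem:qs} it contains no null segment, so $g$ is smooth and spacelike by Proposition \ref{prop:smooth}. In coordinates adapted at $(0,0)$, the corresponding smooth convex functions $u_n$ converge near the origin, and so do their gradients. On a fixed disc, $kG(y,u_n,Du_n)$ therefore lies between positive constants independent of $n$. Theorem \ref{thm:MA} bounds $u_n$ on smaller discs, first in $C^{1,\alpha}$ and then in $C^{2,\alpha}$. This contradicts the choice of $X_n$.

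\emph{Step 2: The converse.} Suppose that $S$ is spacelike and that $\Gamma$ is not the graph of a quasisymmetric homeomorphism. By Lemma \ref{lem:qs}, some isometric images $S_n$ of $S$ converge to a past-convex graph bounded by a 2-step curve. All such curves are isometric, so we may take the boundary values to be $\arccos|\xi_1|$. The limit then consists of the two triangles $T_{(\pm1,0)}$, that is, it is the graph of $\arccos|x_1|$.

For any $M>0$, the test surface $\psi=\pi/2-Mx_1^2+|x|^4$ touches this graph from the future at $0$, with isolated contact. As in Lemma \ref{lem:stable}, translates of $\psi$ touch $S_n$ from the future at points tending to $0$, and there $B_{S_n}\ge B_\psi$. Since $B_\psi$ has the eigenvalue $2M$ at $0$, the supremum of the principal curvatures of $S$ is at least $2M$. They are therefore unbounded.
\end{proof}

\end{document}
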